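\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Daugavet property of $JB^*$-triples]{An elementary approach to the
Daugavet property of $JB^*$-triples and of their preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becerra Guerrero and Mart\'{\i}n characterized the real or complex
$JB^*$-triples, and the preduals of $JBW^*$-triples, which have the Daugavet
property. We give a short proof of their theorems, treating both scalar fields
at once. The Daugavet equation is obtained by averaging over finitely many
orthogonal tripotents, and the converse by differentiating the identity
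$\|\{xxx\}\|=\|x\|^3$. Peirce decompositions, functional calculus and textbook
facts on $JBW$-algebras take the place of the structure theory used before.
\end{abstract}

\keywords{Daugavet property; $JB^*$-triple; $C^*$-algebra; predual; minimal
tripotent; rough norm}

\maketitle

\section{Introduction}

The \emph{Daugavet property} of a Banach space $X$ is the validity of
\begin{equation}\label{DE}\tag{DE}
\|Id+T\|=1+\|T\|
\end{equation}
for all rank-one operators $T$ on $X$ \cite{KSSW}. The classical examples are
$C(K)$ for perfect $K$ and $L_1(\mu)$ for atomless $\mu$. Oikhberg \cite{Oik}
showed that the absence of atoms is also the right condition for complex
$C^*$-algebras and von Neumann preduals. Mart\'{\i}n and Oikhberg \cite{MO}
extended this to complex $JB^*$-triples, where the atoms are the minimal
tripotents. Becerra Guerrero and Mart\'{\i}n \cite{BM} then covered the real
case and found geometric forms of the condition. Our purpose is to give a
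simpler proof of their theorems.

We first fix the terminology. Banach spaces are non-zero, and $B_X$, $S_X$ are
the closed unit ball and the unit sphere of $X$. The norm is \emph{extremely
rough} if
$$\limsup_{\|h\|\to0}\frac{\|u+h\|+\|u-h\|-2}{\|h\|}=2\qquad(u\in S_X),$$
in which case it is nowhere Fr\'echet-smooth. A point of $B_X$ is
\emph{strongly exposed} by $f\in S_{X^*}$ if it is the norm limit of every
sequence $(x_n)$ in $B_X$ with $\re f(x_n)\to1$. Such a point is extreme and
lies in slices of arbitrarily small diameter. Three facts about an arbitrary
Banach space $Y$ will be used.
\begin{enumerate}
\item[(B1)] If $Y^*$ has the Daugavet property, so has $Y$ (take adjoints).
\item[(B2)] If $Y$ has the Daugavet property, then its norm is extremely rough
(\cite[Lemma~2.1]{KSSW} and \cite[Proposition~I.1.11]{DGZ}), and all non-empty
relatively weakly open subsets of $B_Y$ have diameter $2$
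\cite[Lemma~3]{Shv}.
\item[(B3)] If the norm of $Y^*$ is Fr\'echet-smooth at $u\in S_{Y^*}$, then
$u$ strongly exposes a point of $B_Y$ (\v{S}mulyan's criterion, see
\cite[\S I.1]{DGZ}).
\end{enumerate}

The main results of \cite{BM} are Theorems 3.2 and 3.10 there, together with
their algebraic versions. They are Theorems \ref{th-JB} and \ref{th-JBW} below.
For a real or complex $JB^*$-triple $X$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $X$ has the Daugavet property,
\item[$(ii)$] the norm of $X$ is extremely rough,
\item[$(iii)$] the norm of $X$ is nowhere Fr\'echet-smooth,
\item[$(iv)$] $X$ has no minimal tripotents.
\end{enumerate}
When $X$ is a $JBW^*$-triple, these conditions are also equivalent to each of
the following: $X_*$ has the Daugavet property; the non-empty relatively weakly
open subsets of $B_{X_*}$ have diameter $2$; $B_{X_*}$ has no strongly exposed
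points; $B_{X_*}$ has no extreme points.

The proof in \cite{BM} splits a dual space into an $\ell_1$-sum of two norming
subspaces. It depends on the $L$-embeddedness of preduals \cite{BLPR}, on the
atomic decomposition \cite{FR,PS}, on a Radon--Nikod\'ym theorem of Bunce and
Chu \cite{BC}, and on the description of the points of strong
subdifferentiability of the norm \cite{BP}. We use none of these.

The closest earlier arguments are those for complex scalars in \cite{Oik,MO}
and in the work of Cabezas, Mart\'{\i}n and Peralta \cite{CMP}. From them we
take the plan of modifying a vector along one of many orthogonal tripotents of
the bidual. There, the effect of the modification is controlled by estimating
functionals on Peirce subspaces (\cite[Lemma~4.16]{MO}, reproved in \cite{CMP}
with the Barton--Friedman seminorms), or by the joint strong$^*$ continuity of
the triple product \cite{CMP}. We replace this step by a single identity, which
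shows that the \emph{sum} of all the modifications is bounded. This lets us
average, as one does in $C(K)$ \cite{Wer,BKSW}. The tripotents are produced by
the familiar device of splitting spectra. Smoothness at minimal tripotents is
read off directly from the axiom $\|\{xxx\}\|=\|x\|^3$, by an argument that we
have not seen elsewhere.

Section~2 contains the averaging argument, and Section~3 completes the proof of
the two theorems. The last two sections record by-products: the case of
$C^*$-algebras, and an explicit estimate for the uniform Daugavet property.

\section{A sufficient condition for the Daugavet property}

A \emph{complex $JB^*$-triple} is a complex Banach space with a continuous
product $\{xyz\}$, symmetric and bilinear in $x,z$ and conjugate-linear in $y$,
subject to the following axioms, where $L(x,y)z=\{xyz\}$. The operator $L(x,x)$
is hermitian with non-negative spectrum,
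$$[L(a,b),L(x,y)]=L(\{abx\},y)-L(x,\{bay\}),\qquad\text{and}\qquad
\|\{xxx\}\|=\|x\|^3.$$
A \emph{real $JB^*$-triple} is a closed real subtriple of a complex one. In
either case we speak of a \emph{$JBW^*$-triple} if the space is a dual space.
The product is then separately $w^*$-continuous \cite{BT,MP}. The bidual of a
$JB^*$-triple $X$ is a $JBW^*$-triple containing $X$ as a subtriple
\cite{Din,IKR}.

A \emph{tripotent} is an element $u$ with $\{uuu\}=u$. Its norm is $1$ unless
$u=0$. For $j=0,1,2$, let $X_j(u)$ be the eigenspace of $L(u,u)$ for the value
$j/2$, and put $Q(u)x=\{uxu\}$. We recall the basic Peirce calculus
\cite[\S1]{FR}, which passes to real subtriples by restriction.
\begin{enumerate}
\item[(P1)] $X=X_2(u)\oplus X_1(u)\oplus X_0(u)$, and the associated
projections $P_j(u)$ are contractive. Thus $2L(u,u)=2P_2(u)+P_1(u)$. The map
$Q(u)$ vanishes on $X_1(u)\oplus X_0(u)$ and is a real-linear isometry of
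period two on $X_2(u)$.
\item[(P2)] If $a\in X_2(u)$ and $b\in X_0(u)$, then $L(a,b)=L(b,a)=0$ and
$\|a+b\|=\max\{\|a\|,\|b\|\}$.
\item[(P3)] Tripotents $u,v$ are called \emph{orthogonal} if $v\in X_0(u)$.
This relation is symmetric, and it implies that $X_2(v)\subset X_0(u)$ and
that $u+v$ is a tripotent.
\end{enumerate}

\begin{lemma}\label{lem-average}
Let $u_1,\dots,u_n$ be pairwise orthogonal non-zero tripotents of a real or
complex $JB^*$-triple, let $\|z\|\leqslant1$, and put $y_k=u_k+P_0(u_k)z$. Then
$\|y_k\|=1$ and
$$\Bigl\|z-\frac1n\sum_{k=1}^n y_k\Bigr\|\leqslant\frac5n.$$
\end{lemma}

\begin{proof}
The first assertion follows from (P1) and (P2). The tripotent $u=\sum_k u_k$
satisfies $L(u,u)=\sum_k L(u_k,u_k)$ by (P2). Since
$Id-P_0(u_k)=2L(u_k,u_k)-P_2(u_k)$, we get
$$\sum_{k=1}^n(y_k-z)=u-2L(u,u)z+\sum_{k=1}^nP_2(u_k)z.$$
On the right, the first two terms have norms at most $1$ and $3$ by (P1). The
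last sum has norm $\max_k\|P_2(u_k)z\|\leqslant1$ by (P2) and (P3).
\end{proof}

\begin{prop}\label{prop-suff}
Let $X$ be a real or complex $JB^*$-triple. Suppose that for all $x\in S_X$,
$0<\varepsilon<1$ and $n\in\mathbb N$ there are pairwise orthogonal non-zero
tripotents $u_1,\dots,u_n\in X^{**}$ such that
\begin{equation}\label{eq-top}
\|P_2(u_k)x-u_k\|\leqslant\varepsilon\qquad(k=1,\dots,n).
\end{equation}
Then $X$ has the Daugavet property.
\end{prop}

\begin{proof}
Let $T=f(\cdot)\,x$ with $f\in X^*$ and $x\in S_X$. Fix $z\in B_X$,
$\varepsilon$ and $n$. Take the $u_k$ as in \eqref{eq-top}, and let
$y_k\in X^{**}$ be as in Lemma~\ref{lem-average}. Since $P_2(u_k)$ is
contractive and maps $y_k$ to $u_k$,
$$\|Id+T\|=\|Id+T^{**}\|\geqslant\|y_k+f(y_k)x\|
\geqslant\|u_k+f(y_k)P_2(u_k)x\|\geqslant|1+f(y_k)|-\varepsilon\|f\|.$$
Averaging over $k$ gives
$$\|Id+T\|\geqslant|1+f(z)|-(\varepsilon+5/n)\|f\|.$$
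Letting $\varepsilon\to0$ and $n\to\infty$, and taking the supremum over $z$,
we obtain \eqref{DE}.
\end{proof}

\section{$JB^*$-triples and preduals of $JBW^*$-triples}

For a tripotent $u$ of $X$, put
$$A(u)=\{a\in X\ :\ Q(u)a=a\},\qquad R(u)=\tfrac12\bigl(P_2(u)+Q(u)\bigr).$$
By (P1), $R(u)$ is a contractive real-linear projection onto
$A(u)\subset X_2(u)$. The tripotent $u$ is \emph{minimal} if $u\neq0$ and
$A(u)=\R u$. For complex scalars this amounts to $X_2(u)=\mathbb Cu\neq\{0\}$.
We need two more standard facts.
\begin{enumerate}
\item[(F)] The closed real subtriple generated by $x\in S_X$ is isometrically
isomorphic to $C_0(S,\R)$, with $x$ corresponding to the function $t\mapsto t$.
Here $1\in S\subset(0,1]$ and $S\cup\{0\}$ is compact
\cite[Corollary~1.15]{Kaup}. By taking biadjoints, the calculus $g\mapsto g(x)$
extends to a triple homomorphism from the bounded real Borel functions on $S$
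into $X^{**}$.
\item[(J)] If $e$ is a non-zero tripotent of a $JBW^*$-triple, then $A(e)$ is a
$JBW$-algebra with unit $e$ and product $a\circ b=\{aeb\}$
(\cite[Corollary~4.2.30]{CR} and $w^*$-continuity). Its projections are
tripotents, and orthogonal projections are orthogonal tripotents. For a
projection $p\in A(e)$, the space $A(p)$ is the corner $U_pA(e)$ of $A(e)$.
\end{enumerate}
From the theory of $JBW$-algebras \cite[Chapters 3 and 4]{HS} we use spectral
projections, the support projection of a normal state, the $w^*$-closedness of
the positive cone, the $w^*$-continuity of normal functionals, and the fact
that inversion reverses the order of positive invertible elements.

We begin by checking the hypothesis of Proposition~\ref{prop-suff}.

\begin{lemma}\label{lem-split}
Let $X$ be a real or complex $JB^*$-triple without minimal tripotents. For all
$x\in S_X$, $0<\varepsilon<1$ and $n\in\mathbb N$, there are pairwise
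orthogonal non-zero tripotents $u_1,\dots,u_n\in X^{**}$ satisfying
\eqref{eq-top}.
\end{lemma}

\begin{proof}
We work in $X^{**}$. By (F), the functions $\min\{1,t/(1-\varepsilon)\}$ and
$\chi_{[1-\varepsilon,1]}$ define an element $x'\in X$ and a tripotent
$e\in X^{**}$ such that
$$\|x-x'\|\leqslant\varepsilon\qquad\text{and}\qquad x'-e\in X^{**}_0(e).$$
For every projection $p\in A(e)$, both $e-p$ and $x'-e$ belong to
$X^{**}_0(p)$, so $P_2(p)x'=p$ and $\|P_2(p)x-p\|\leqslant\varepsilon$. It
therefore suffices to find $n$ pairwise orthogonal non-zero projections in
$A(e)$.

By (P2) we have $a\circ b=\{ax'b\}$ on $A(e)$, so $X\cap A(e)$ is a norm-closed
subalgebra of $A(e)$. Call a projection $p\in A(e)$ \emph{large} if
$X\cap A(p)\neq\{0\}$. The unit $e$ is large, as the function
$\max\{0,t-1+\varepsilon\}$ shows. By induction, it is enough to prove that
every large $p$ dominates two orthogonal large projections.

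First, some $a\in X\cap A(p)$ has two distinct non-zero spectral values.
Indeed, if a non-zero element of $X\cap A(p)$ has only one, it is a multiple of
a non-zero projection $q\in X\cap A(p)$. As $q$ is not minimal in $X$, there is
$b\in X\cap A(q)$ outside $\R q$, and $a=b+2\|b\|q$ will do.

Now choose disjoint open intervals $I_1,I_2$ around these two values, neither
containing $0$. The spectral projections $p_i=\chi_{I_i}(a)\leqslant p$ are
orthogonal. If $g_i$ is continuous, supported in $I_i$, and non-zero at the
chosen value, then $0\neq g_i(a)\in X\cap A(p_i)$. So $p_1$ and $p_2$ are
large.
\end{proof}

The next lemma gives the converse direction. Its consequences (a) and (b) are
known (see \cite{FR,PS} and \cite[Lemma~3.1]{BM}, respectively).

\begin{lemma}\label{lem-cube}
Let $u$ be a non-zero tripotent of a real or complex $JB^*$-triple $X$. Then
\begin{equation}\label{eq-flat}
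\|u+h\|=1+O(\|h\|^2)\qquad(h\in\ker R(u),\ h\to0).
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] every real-linear functional $\varphi$ with
$\|\varphi\|=\varphi(u)=1$ satisfies $\varphi=\varphi\circ R(u)$;
\item[(b)] if $u$ is minimal, the norm of $X$ is Fr\'echet-smooth at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N(h)=\|u+h\|-1$, so that $|N(h)|\leqslant\|h\|$, and let
$D=2L(u,u)+Q(u)$. Expanding the product gives
$\{u+h,u+h,u+h\}=u+Dh+O(\|h\|^2)$. The norm of the left-hand side is
$(1+N(h))^3$, and hence
\begin{equation}\label{eq-cube}
3N(h)=N(Dh)+O(\|h\|^2).
\end{equation}
If $h\in\ker R(u)$, then $Q(u)h=-P_2(u)h$. So $Dh=P_2(u)h+P_1(u)h$ lies in
$\ker R(u)$, and $D^2h=Dh$. Applying \eqref{eq-cube} to $Dh$ gives
$2N(Dh)=O(\|h\|^2)$, and then \eqref{eq-cube} itself gives \eqref{eq-flat}.

(a) For $h\in\ker R(u)$ and small real $t$ of either sign, we have
$1+t\varphi(h)\leqslant\|u+th\|=1+O(t^2)$. Thus $\varphi(h)=0$.

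(b) Write $w\in X$ as $tu+h$, where $tu=R(u)w$ and $h\in\ker R(u)$. Then $t$ is
a bounded real-linear functional of $w$ and, as $w\to0$,
\[
\|u+w\|=(1+t)\Bigl\|u+\frac{h}{1+t}\Bigr\|=1+t+O(\|w\|^2).\qedhere
\]
\end{proof}

\begin{theorem}\label{th-JB}
For a real or complex $JB^*$-triple $X$, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $X$ has the Daugavet property.
\item[$(ii)$] The norm of $X$ is extremely rough.
\item[$(iii)$] The norm of $X$ is nowhere Fr\'echet-smooth.
\item[$(iv)$] $X$ has no minimal tripotents.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is part of (B2), and $(ii)\Rightarrow(iii)$ is trivial.
$(iii)\Rightarrow(iv)$ is Lemma~\ref{lem-cube}(b). $(iv)\Rightarrow(i)$ follows
from Lemma~\ref{lem-split} and Proposition~\ref{prop-suff}.
\end{proof}

For preduals, only the condition on extreme points requires a further argument.
The fact we need is known (\cite[Proposition~4]{FR}, \cite[Corollary~2.1]{PS}).
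We give a direct proof, based on the usual Hahn--Banach test for extremality.

\begin{lemma}\label{lem-extreme}
Let $X$ be a real or complex $JBW^*$-triple. If $B_{X_*}$ has an extreme point,
then $X$ has a minimal tripotent.
\end{lemma}

\begin{proof}
Taking real parts, we may assume that the scalars are real. Let $\varphi$ be
extreme in $B_{X_*}$. The $w^*$-compact face $\{x\in B_X:\varphi(x)=1\}$
contains an extreme point $v$ of $B_X$. By (F),
$\|v\pm\frac12(v-\{vvv\})\|\leqslant1$, so $v$ is a tripotent. Let $e$ be the
support projection of the normal state $\varphi|_{A(v)}$. Then $\varphi(e)=1$
and $\varphi$ is faithful on $A=A(e)$. We show that $A=\R e$.

Suppose that $\psi$ is a linear functional on $A$ with
$0\leqslant\psi\leqslant\varphi|_A$. Then $\psi$ is normal. By
Lemma~\ref{lem-cube}(a), $\varphi$ is the sum of $\psi\circ R(e)$ and
$(\varphi-\psi)\circ R(e)$, which belong to $X_*$ and have norms $\psi(e)$ and
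$1-\psi(e)$. By extremality, $\psi=\psi(e)\,\varphi|_A$.

Now let $a\in A$ satisfy $\varphi(a)=0$ and $\|a\|<1$. The functional
$$s(c)=\inf\{\varphi(b)\ :\ b\in A,\ b\geqslant0,\ b\geqslant c\}\qquad(c\in A)$$
is sublinear, so there is a linear $\psi\leqslant s$ with $\psi(a)=s(a)$. For
$c\geqslant0$ we have $s(c)=\varphi(c)$ and $s(-c)=0$. Hence
$0\leqslant\psi\leqslant\varphi|_A$, and $s(a)=\psi(e)\varphi(a)=0$.

Choose $b_n\geqslant0$ with $b_n\geqslant a$ and $\varphi(b_n)\to0$. The
positive elements $c_n=(e+b_n)^{-1}$ satisfy
$$e-b_n\leqslant c_n\leqslant e\qquad\text{and}\qquad c_n\leqslant(e+a)^{-1}.$$
A $w^*$-cluster point $c$ of $(c_n)$ has $c\leqslant e$ and $\varphi(c)=1$, so
$c=e$ by faithfulness. Therefore $e\leqslant(e+a)^{-1}$, that is,
$a\leqslant0$, and faithfulness gives $a=0$. Thus $\varphi$ is injective on
$A$, and $A=\R e$.
\end{proof}

\begin{theorem}\label{th-JBW}
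For a real or complex $JBW^*$-triple $X$ with predual $X_*$, the following are
equivalent:
\begin{enumerate}
\item[$(i)$] $X$ has the Daugavet property.
\item[$(ii)$] $X_*$ has the Daugavet property.
\item[$(iii)$] All non-empty relatively weakly open subsets of $B_{X_*}$ have
diameter $2$.
\item[$(iv)$] $B_{X_*}$ has no strongly exposed points.
\item[$(v)$] $B_{X_*}$ has no extreme points.
\item[$(vi)$] $X$ has no minimal tripotents.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)\Rightarrow(iii)$ are (B1) and (B2), and each of $(iii)$ and
$(v)$ trivially implies $(iv)$. By Lemma~\ref{lem-cube}(b) and (B3), a minimal
tripotent strongly exposes a point of $B_{X_*}$, so $(iv)\Rightarrow(vi)$.
Finally, $(vi)$ implies $(i)$ by Theorem~\ref{th-JB}, and it implies $(v)$ by
Lemma~\ref{lem-extreme}.
\end{proof}

\section{$C^*$-algebras and von Neumann preduals}

A real or complex $C^*$-algebra is a $JB^*$-triple for the product
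$\{xyz\}=\frac12(xy^*z+zy^*x)$, and its tripotents are the partial isometries.
The vectors of Lemma~\ref{lem-average} become
$$y_k=u_k+(1-u_ku_k^*)\,z\,(1-u_k^*u_k).$$
For a partial isometry $u$, the map $a\mapsto ua$ is a bijection of $A(u^*u)$
onto $A(u)$, with inverse $b\mapsto u^*b$. So there is a minimal tripotent
exactly when there is an \emph{atomic projection}, that is, a projection which
is minimal as a tripotent. We recover the following result of \cite{Oik}
(complex case) and \cite{BM}.

\begin{corollary}
A real or complex $C^*$-algebra has the Daugavet property if and only if it has
no atomic projections. For a real or complex $W^*$-algebra, this is also
equivalent to the Daugavet property of the predual.
\end{corollary}

\section{The uniform Daugavet property}

For $x\in S_X$ and $\varepsilon>0$, let
$$l^+(x,\varepsilon)=\{y\in X\ :\ \|y\|\leqslant1+\varepsilon,\
\|x+y\|>2-\varepsilon\}.$$
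The \emph{uniform Daugavet property} \cite{BKSW} asks that each $z\in S_X$ be a
convex combination of $n$ points of $l^+(x,\varepsilon)$, with $n$ depending
only on $\varepsilon$. It is shown in \cite[\S5]{BM}, by means of ultrapowers,
that this follows from the Daugavet property for $JB^*$-triples and for
preduals of $JBW^*$-triples. For the triples themselves,
Lemma~\ref{lem-average} gives an explicit value of $n$.

\begin{corollary}
Let $X$ be a real or complex $JB^*$-triple with the Daugavet property, and let
$x\in S_X$, $\varepsilon>0$ and $n>5/\varepsilon$. Then every $z\in B_X$ is the
arithmetic mean of $n$ points of $l^+(x,\varepsilon)$.
\end{corollary}

\begin{proof}
Take $0<\delta<1$ with $5/n+3\delta<\varepsilon$. By Theorem~\ref{th-JB}, we
may apply Lemma~\ref{lem-split} with $\delta$ in place of $\varepsilon$, and
form the $y_k$ of Lemma~\ref{lem-average}. Then
$\|x+y_k\|\geqslant\|P_2(u_k)x+u_k\|\geqslant2-\delta$, so there are
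$f_k\in S_{X^*}$ with $\re f_k(x+y_k)>2-2\delta$. By Goldstine's theorem, $y_k$
lies in the $w^*$-closure of the convex set
$$C_k=\{w\in B_X\ :\ \re f_k(x+w)>2-2\delta\}.$$
By Lemma~\ref{lem-average} and the Hahn--Banach theorem, the distance from $z$
to $\frac1n\sum_kC_k$ is at most $5/n$. Choose $w_k\in C_k$ such that
$r=z-\frac1n\sum_kw_k$ has norm less than $5/n+\delta$. The points $w_k+r$
belong to $l^+(x,\varepsilon)$, and their mean is $z$.
\end{proof}

\end{document}
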